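\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\OGC}{\mathsf{OGC}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\Ori}{\mathit{Or}}
\newcommand{\Dir}{\mathit{Dir}}
\newcommand{\ot}{\otimes}
\newcommand{\lon}{\longrightarrow}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\ra}{{\rightarrow}}
\newcommand{\la}{{\leftarrow}}
\newcommand{\wt}{\widetilde}
\newcommand{\sip}{\smallskip}

\begin{document}
\sloppy

\title{Explicit $L_\infty$ quasi-isomorphisms of multi-oriented graph complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula, with rational coefficients, for an $L_\infty$ quasi-isomorphism from the $k$-oriented graph complex $\sO_k\GC^2_d$ to $\sO_{k+1}\GC^2_{d+1}$ for every $k\geq 0$. Hence all the dg Lie algebras $\sO_k\GC^2_{d+k}$ are quasi-isomorphic to the Kontsevich graph complex $\GC_d^2$. We also show that \v Zivkovi\'c's spanning tree map, suitably normalized, extends to an $L_\infty$ quasi-isomorphism.
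\end{abstract}

\maketitle

\section{\bf Introduction}

Kontsevich's graph complex $\GC_d$ \cite{Ko} is a dg Lie algebra spanned by connected graphs with all valences $\geq 3$. Its differential splits vertices and its bracket inserts one graph into a vertex of another. Allowing bivalent vertices gives a larger dg Lie algebra $\GC_d^2$, and the inclusion $\GC_d\subset\GC_d^2$ is a quasi-isomorphism in loop orders $\geq 2$ \cite{Wi1}.

\sip

One can equip the graphs with $k$ independent acyclic orientations, that is, with $k$ choices of edge directions none of which has a directed cycle. This produces a sequence of dg Lie algebras
\[
\sO_0\GC^2_d=\GC_d^2,\qquad \sO_1\GC^2_d=\OGC_d^2,\qquad \sO_2\GC_d^2,\qquad \ldots
\]
The \emph{oriented} complex $\OGC_d^2$ governs deformations of the properad of Lie bialgebras \cite{MW} and deformation quantization in infinite dimensions \cite{Sh,Wi2}. We write $\OGC^3_d$ for its part of loop order $\geq 2$. The \emph{multi-oriented} complexes, those with $k\geq 2$, arise in the theory of multi-oriented props \cite{Me1}.

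\sip

Willwacher \cite{Wi2} found an isomorphism of Lie algebras $H^\bullet(\GC_d^2)\simeq H^\bullet(\OGC_{d+1}^2)$. \v Zivkovi\'c \cite{Z1,Z2} compared $\sO_k\GC_d$ with $\sO_{k+1}\GC_{d+1}$ for all $k$ by means of an explicit sum over spanning trees. His map is only a quasi-isomorphism of complexes, and with our cohomological conventions it goes from $k+1$ orientations to $k$. Another proof for $k=0$ is due to Merkulov \cite{Me2}. The strongest result about the brackets known to us is the theorem of Merkulov, Willwacher and Wolff \cite{MWW}, who connected $\GC_d^2$ and $\OGC^2_{d+1}$ by a zigzag of quasi-isomorphisms of dg Lie algebras.

\sip

In this paper we extend that theorem to any number of orientations, and we replace the zigzag by a single morphism given in closed form. The formula involves the one-edge graph $\ga$, the sum $\Phi$ of all connected oriented graphs with two vertices, and a product $\star$ whose coefficients are volumes of explicit rational polytopes, see (\ref{weight}) and (\ref{star}).

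\subsection{Main Theorem} {\em {\rm (i)} For any $d\in\Z$ and any $k\geq 0$ the formula
\begin{equation}\label{main}
\ga+\sum_{n\geq 1}\frac{1}{n!}\,U_n(x,\ldots,x)=(\ga+x)\star\Phi
\end{equation}
defines an $L_\infty$ quasi-isomorphism
\[
U:\ \sO_k\GC^2_d\ \lon\ \sO_{k+1}\GC^2_{d+1}.
\]
It has rational coefficients and preserves the loop order.

\sip

{\rm (ii)} For $k=0$ one has $Z\circ U_1=\mathrm{Id}$ on $\GC_d$, where $Z:\OGC^3_{d+1}\to\GC_d$ is the normalized spanning tree map of \S\ref{sec:Z}.}

\sip

Iterating (i) we get explicit $L_\infty$ quasi-isomorphisms
\[
\GC_d^2\lon\OGC^2_{d+1}\lon\sO_2\GC^2_{d+2}\lon\sO_3\GC^2_{d+3}\lon\cdots
\]
The existence of some such first arrow follows from \cite{MWW} by homotopy transfer. To our knowledge the later terms had been compared with $\GC_d^2$ only as complexes. The chain map $U_1$ turns any given graph cocycle into an oriented cocycle by a finite formula. By (ii), the map $Z$ induces an isomorphism of Lie algebras in cohomology, and it is moreover the linear part of an $L_\infty$ quasi-isomorphism. In \S\ref{sec:ex} we obtain a closed rational formula for a Maurer--Cartan element extending Shoikhet's class, and we show that for $k=0$ and $d$ even no strict morphism could replace $U$ in (i).

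\sip

The product $\star$ is constructed in \S 3. It is not specific to oriented graphs: it multiplies Maurer--Cartan elements of any two graph complexes of the kind described in \S 2. The Main Theorem is proven in \S 4. The proof does not use \cite{MWW}, and we do not compare $U$ with the zigzag constructed there.

\subsection{Some notation} The ground field $\K$ has characteristic zero. Differentials have degree $+1$, and the Koszul sign rule is applied throughout. We write $[n]=\{1,\ldots,n\}$, and $\#S$ for the number of elements of a set $S$. For a finite-dimensional vector space $V$, $\det V$ is its top exterior power placed in degree $\dim V$. We abbreviate Maurer--Cartan to MC.

\section{\bf Recollections on graph complexes}

\subsection{Functions on graphs}
A \emph{graph} $G$ is a non-empty finite set of half-edges, together with a partition into pairs (the set $E(G)$ of edges) and a partition into non-empty subsets (the set $V(G)$ of vertices). Thus $G$ may be disconnected and may have tadpoles or multiple edges, but it has no isolated vertices. Its loop order is its first Betti number. For $S\subset E(G)$ let $G|S$ be the subgraph with edge set $S$. Let $G/S$ be obtained by contracting all edges of $S$ and discarding isolated vertices.

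\sip

A \emph{coefficient system} $F$ assigns to each graph a complex $(F(G),\p)$, functorially in isomorphisms, and comes with natural associative products
\[
F(G/S)\ot F(G|S)\lon F(G),\qquad \emptyset\neq S\subsetneq E(G),
\]
which are maps of complexes. When $G$ is a disjoint union $G_1\sqcup G_2$, we require the two products of $F(G_1)$ and $F(G_2)$ to agree up to the Koszul sign. Coefficient systems are tensored graph by graph.

\sip

Isomorphism invariant functions $G\mapsto x(G)\in F(G)$ form a dg associative algebra under the product
\[
(x\cdot y)(G)=\sum_{\emptyset\neq S\subsetneq E(G)}x(G/S)\,y(G|S),
\]
which is dual to a coproduct of Connes--Kreimer type \cite{CK}. The functions vanishing on disconnected graphs are closed under the commutator, so they form a dg Lie algebra $\fg(F)$. Its MC equation reads $\p x+x\cdot x=0$. The functions which also vanish on graphs with a univalent vertex form a dg Lie subalgebra $\fg^2(F)$.

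\subsection{Kontsevich and multi-oriented graph complexes}
We need four coefficient systems with zero differential.
\begin{itemize}
\item $D(G)$ is the determinant of the span of $E(G)$, with the wedge product. The inverse system $D^{-1}$ is realized as the same line placed in degree $-\#E(G)$, again with the wedge product.
\item $B(G)=\det B_0(G)$, where $B_0(G)$ is spanned by the differences $b-a$ of vertices lying in the same component. There is an exact sequence $0\to B_0(G|S)\to B_0(G)\to B_0(G/S)\to 0$, and the product is $\alpha\ot\beta\mapsto\wt\alpha\wedge\beta$ for any lift $\wt\alpha$ of $\alpha$.
\item $\Dir(G)$ is the line in degree $0$ generated by a choice of edge directions. Reversing one edge changes the sign.
\item $\Ori(G)$ is the span of the acyclic orientations of $G$, in degree $0$. Acyclic orientations of $G/S$ and of $G|S$ combine into an acyclic orientation of $G$, and this is the product.
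\end{itemize}
Put
\[
F_{d,k}=B^{\ot d}\ot\Dir^{\ot d}\ot D^{\ot(1-d)}\ot\Ori^{\ot k}.
\]
On a connected graph this system sits in degree $d(\#V-1)+(1-d)\#E$. Let $\Theta_r$ be the graph with two vertices joined by $r$ edges. Let $\ga\in\fg(F_{d,k})$ be supported on $\Theta_1$, with value the standard generator of $F_{d,0}(\Theta_1)$ tensored with $(\ra+\la)^{\ot k}$. It is an MC element, and
\[
\sO_k\GC_d^2=\left(\fg^2(F_{d,k}),\ \delta=[\ga,\ ]\right).
\]
This is the usual definition \cite{Wi1,Z1,MWW} written with invariants in place of coinvariants. Indeed, summation over $\mathrm{Aut}(G)$ identifies the two, and it takes the insertion of graphs to the product $x\cdot y$ restricted to connected graphs. The differential $\delta$ splits a vertex into two in all ways such that each part keeps at least one half-edge, and it decorates the new edge with $\ga$.

\sip

An orientation of $G$ determines a generator of $\Dir(G)$, so $\Ori\simeq\Dir\ot\Ori$. Therefore
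\begin{equation}\label{shift}
D^{-1}\ot F_{d,k}\ot(B\ot\Ori)\ \simeq\ F_{d+1,k+1}.
\end{equation}
Multiplication by $(-1)^{\#E}$ is an automorphism of any coefficient system. We use it to normalize (\ref{shift}) so that, for a single edge $e$ with ends $a\neq b$,
\begin{equation}\label{norm}
e\ot\ga\ot(b-a)\ot\big([a\to b]-[b\to a]\big)\ \longmapsto\ \ga .
\end{equation}

\subsection{Dotted edges}
Let $I$ be the complex spanned by two \emph{solid} edges $\ra,\la$ of degree $0$ and an undirected \emph{dotted} edge $\xi$ of degree $1$, with $\p\ra=\p\la=\xi$. Put $u=\ra-\la$. Let
\[
A(G)\subset\bigotimes_{e\in E(G)}I
\]
be the subcomplex spanned by the decorations of $G$ with no directed cycle of solid edges. Then $A$ is a coefficient system, and setting $\xi=0$ gives a morphism $\pi:A\to\Ori$. A spanning tree $\st$ of a connected graph $G$ defines, up to sign, a cocycle
\[
\zeta_\st=\prod_{e\in\st}u_e\prod_{e\notin\st}\xi_e\ \in A(G).
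\]
Dotted edges of this kind were used in \cite{Z1,Me2}, and the next lemma is essentially contained in \cite{Z1,Z2}.

\subsubsection{\bf Lemma}\label{lem:A} {\em If $G$ is connected, then $H^\bullet(A(G))$ is one-dimensional, and it is spanned by $[\zeta_\st]$ for any spanning tree $\st$.}

\begin{proof}
If $G$ has one vertex, all edges must be dotted and the claim is clear. Otherwise take $e\in\st$. By induction it suffices to show that multiplication by $u_e$ is a quasi-isomorphism $A(G/e)\to A(G)$, where $A(\emptyset):=\K$.

Filter both sides by the number of dotted edges other than $e$. The associated graded of $A(G)$ is a direct sum over the acyclic decorations $o$ of $E(G)\setminus e$. Suppose $o$ has a directed path between the ends of $e$. Then exactly one direction of $e$ is allowed, and the summand is acyclic. Suppose there is no such path, which means precisely that $o$ is acyclic on $G/e$. Then the summand is $I$, whose cohomology is spanned by $u$.
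\end{proof}

\section{\bf A product of Maurer--Cartan elements}

\subsection{Weights}
Let $\sigma=(S_1,\ldots,S_n)$ and $\tau=(T_1,\ldots,T_m)$ be ordered partitions of a finite set $E$ into non-empty blocks. Put $N=n+m$ and $r=\#E$. Define vectors $c_1,\ldots,c_N$ in the space $\R^E$ with basis $E$ by
\[
c_i=-\sum_{e\in S_i}e,\qquad c_{n+j}=\sum_{e\in T_j}e,
\]
and consider the cone
\[
C(\sigma,\tau)=\Big\{\sum_{l=1}^N z_lc_l\ :\ z_1<\cdots<z_n,\quad z_{n+1}<\cdots<z_N\Big\}.
\]
Let $P(\sigma,\tau)$ be the volume of $C(\sigma,\tau)\cap[0,1]^E$. It is the volume of a rational polytope, hence a rational number. For $N=r+1$ we set
\begin{equation}\label{weight}
w(\sigma,\tau)=P(\sigma,\tau)\ c_N\wedge c_{N-1}\wedge\cdots\wedge c_2,
\end{equation}
and for $N\neq r+1$ we set $w(\sigma,\tau)=0$. When $E=E(G)$ we regard $w(\sigma,\tau)$ as an element of $D^{-1}(G)$.

\sip

Let $Q(\sigma,\tau)$ be the bipartite graph with vertex set $[N]$ and edge set $E$, in which $e\in S_i\cap T_j$ joins $i$ to $n+j$. One has $\sum z_lc_l=0$ if and only if $z$ is constant on each component of $Q(\sigma,\tau)$. Consequently
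\begin{equation}\label{tree}
w(\sigma,\tau)=0\quad\text{unless $Q(\sigma,\tau)$ is a tree.}
\end{equation}

These weights come from the Fulton--Sturmfels displacement rule \cite{FS} for the braid fan, averaged over all displacement vectors in the unit cube. A single generic vector gives a cellular diagonal of the permutahedron, as studied in \cite{SU,LA,DLPS}. The averaging makes $w$ equivariant under all bijections of edge sets, which is what graph complexes require. We prove directly the one identity that we need.

\sip

For $l\in[N-1]\setminus\{n\}$ let $\mu_l(\sigma,\tau)$ be the pair obtained by merging the blocks with numbers $l$ and $l+1$ in the list $S_1,\ldots,S_n,T_1,\ldots,T_m$. A \emph{cut} of $(\sigma,\tau)$ is a presentation of both partitions as concatenations $\sigma=\sigma'\sigma''$, $\tau=\tau'\tau''$ in which $\sigma'$ and $\tau'$ partition the same proper non-empty subset $E'\subset E$. The symbols $n',m',r'$ and $n'',m'',r''$ refer to the two halves of a cut.

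\subsubsection{\bf Lemma}\label{lem:w} {\em If $N=r+2$, then}
\[
\sum_{l\neq n}(-1)^l\,w(\mu_l(\sigma,\tau))=-\sum_{\text{cuts}}(-1)^{r'(r''+1)+m'n''}\,w(\sigma',\tau')\wedge w(\sigma'',\tau'').
\]

\begin{proof}
Merging two blocks identifies two vertices of $Q=Q(\sigma,\tau)$, and a cut presents $Q$ as a disjoint union. So if $Q$ has a cycle, all terms vanish by (\ref{tree}). Otherwise $Q$ is a forest with exactly two components. Let $\chi\in\{0,1\}^N$ be the indicator of the component which does not contain the vertex $1$. The map $\R^N\to\R^E$, $z\mapsto\sum z_lc_l$, is onto, and its kernel is spanned by $(1,\ldots,1)$ and $\chi$. There is at most one cut, and it exists exactly when $\chi_l\leq\chi_{l+1}$ for all $l\neq n$.

\sip

\emph{Volumes.} Given $v\in\R^E$, choose a preimage $z$. Let $J(v)$ be the set of $t\in\R$ such that $z+t\chi$ satisfies the inequalities defining $C(\sigma,\tau)$. This is an open interval, possibly empty. It is bounded below, because $\chi_1=0$ and $\chi_i=1$ for some $i\leq n$.

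For $v$ outside finitely many hyperplanes, no preimage of $v$ turns two of the inequalities into equalities. Fix such a $v$, and let $l\neq n$ satisfy $\chi_l\neq\chi_{l+1}$. Then $v\in C(\mu_l(\sigma,\tau))$ if and only if $J(v)$ is non-empty and has an endpoint at which the coordinates $l$ and $l+1$ agree. This is the left endpoint if $\chi_{l+1}-\chi_l=1$, and the right endpoint if $\chi_{l+1}-\chi_l=-1$.

The number of left endpoints minus the number of right endpoints is $1$ if $J(v)$ is a half-line, and $0$ otherwise. Moreover, $J(v)$ is a half-line if and only if the cut exists and $v\in C(\sigma',\tau')\times C(\sigma'',\tau'')$. Integrating over $v\in[0,1]^E$ we get
\begin{equation}\label{vol}
\sum_{l\neq n}(\chi_{l+1}-\chi_l)\,P(\mu_l(\sigma,\tau))=
\begin{cases}P(\sigma',\tau')P(\sigma'',\tau'')&\text{if there is a cut,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\emph{Signs.} The maximal minors of a surjective matrix are proportional to the complementary minors of a basis of its kernel. So there is an element $\Omega$ such that, for all $i<j$,
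\begin{equation}\label{minors}
(-1)^{i+j-1}\,c_1\wedge\cdots\widehat{c_i}\cdots\widehat{c_j}\cdots\wedge c_N=(\chi_j-\chi_i)\,\Omega .
\end{equation}
The vectors attached to $\mu_l(\sigma,\tau)$ are $c_1,\ldots,c_l+c_{l+1},\ldots,c_N$. They sum to zero, so omitting the first of them from their wedge product differs from omitting the $l$-th by the sign $(-1)^{l-1}$. Let $\eta_r=(-1)^{r(r-1)/2}$ be the sign of reversing $r$ factors. Then
\[
(-1)^l\,w(\mu_l(\sigma,\tau))=-\eta_r\,(\chi_{l+1}-\chi_l)\,P(\mu_l(\sigma,\tau))\,\Omega .
\]
By (\ref{vol}), the sum over $l$ vanishes if there is no cut, and otherwise it equals $-\eta_rP(\sigma',\tau')P(\sigma'',\tau'')\,\Omega$.

In the second case take $(i,j)=(1,n'+1)$ in (\ref{minors}), and move the $m'$ vectors of $\tau'$ past the $n''-1$ remaining vectors of $\sigma''$. This gives
\[
P(\sigma',\tau')P(\sigma'',\tau'')\,\Omega=(-1)^{n'+1+m'(n''-1)}\,\eta_{r'}\eta_{r''}\ w(\sigma',\tau')\wedge w(\sigma'',\tau'').
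\]
The Lemma follows, since $n'+m'=r'+1$ and $\eta_r\eta_{r'}\eta_{r''}=(-1)^{r'r''}$.
\end{proof}

\subsection{The product}
An ordered partition $\sigma=(S_1,\ldots,S_n)$ of $E(G)$ determines the minors
\[
G_i=\big(G|(S_i\cup\cdots\cup S_n)\big)/(S_{i+1}\cup\cdots\cup S_n),\qquad E(G_i)=S_i .
\]
For $x\in\fg(F)$ of degree $1$ put $x_\sigma=x(G_1)\cdots x(G_n)\in F(G)$. This element has degree $n$. Given a second coefficient system $F'$ and $y\in\fg(F')$ of degree $1$, define
\begin{equation}\label{star}
(x\star y)(G)=\sum_{\sigma,\tau}w(\sigma,\tau)\ot x_\sigma\ot y_\tau\ \in\ (D^{-1}\ot F\ot F')(G).
\end{equation}
The sum runs over all pairs of ordered partitions of $E(G)$. It is finite, invariant under isomorphisms, and of degree $1$.

\subsubsection{\bf Proposition}\label{prop:star} {\em {\rm (a)} The function $x\star y$ belongs to $\fg(D^{-1}\ot F\ot F')$.

{\rm (b)} If $x$ and $y$ vanish on all graphs with a univalent vertex other than $\Theta_1$, then so does $x\star y$.

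{\rm (c)} If $x$ and $y$ are MC elements, then so is $x\star y$.}

\begin{proof}
(a) If $x_\sigma\ot y_\tau\neq0$, then all the minors are connected, so every block of $\sigma$ and of $\tau$ lies in one component of $G$. For disconnected $G$ the graph $Q(\sigma,\tau)$ is then disconnected, and $w(\sigma,\tau)=0$.

\sip

(b) Let $e$ be an edge with a univalent end in $G\neq\Theta_1$. It has a univalent end in every minor containing it. So if $x_\sigma\ot y_\tau\neq 0$, then $\{e\}$ is a block of both $\sigma$ and $\tau$. Again $Q(\sigma,\tau)$ is disconnected.

\sip

(c) The equation $\p x=-x\cdot x$ gives
\begin{equation}\label{dx}
\p x_\rho=\sum(-1)^i\,x_\sigma,
\end{equation}
where the sum is over all $\sigma$ obtained from $\rho$ by splitting a block into two consecutive ones, and $i$ is the number of that block. The same holds for $y$. With $r=\#E(G)$ we obtain
\[
\p(x\star y)(G)=(-1)^r\sum_{n+m=r+2}\ \sum_{l\neq n}(-1)^l\,w(\mu_l(\sigma,\tau))\ot x_\sigma\ot y_\tau ,
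\]
the outer sum being over pairs $(\sigma,\tau)$ with $r+2$ blocks in total. Associativity and the Koszul rule give
\[
\big((x\star y)\cdot(x\star y)\big)(G)=\sum_{n+m=r+2}\ \sum_{\text{cuts}}(-1)^{r''(r'+1)+m'n''}\,w(\sigma',\tau')\wedge w(\sigma'',\tau'')\ot x_\sigma\ot y_\tau .
\]
Here we used that $n'+m'=r'+1$ in every non-zero term. Since $r+r'(r''+1)\equiv r''(r'+1)\bmod 2$, the two expressions cancel by Lemma \ref{lem:w}.
\end{proof}

\subsection{The element $\Phi$}
Let $a,b$ be the vertices of $\Theta_r$, and let $[a\to b]$ be the orientation in which all edges go from $a$ to $b$. Define $\wt\Phi\in\fg(B\ot A)$ by
\[
\wt\Phi(\Theta_r)=(b-a)\ot\big([a\to b]-[b\to a]\big)\quad(r\geq1),\qquad \wt\Phi(\text{tadpole})=-1\ot\xi ,
\]
and by zero on all other graphs. Here ``tadpole'' is the graph with one vertex and one edge. Put $\Phi=\pi\wt\Phi\in\fg(B\ot\Ori)$. The element $\Phi$ is well known: it is the commutator of the normally ordered Moyal product, cf.\ \cite{KWZ,MW}.

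\subsubsection{\bf Proposition}\label{prop:Phi} {\em The elements $\wt\Phi$ and $\Phi$ are MC elements.}

\begin{proof}
It suffices to evaluate $\p\wt\Phi+\wt\Phi\cdot\wt\Phi$ on connected graphs $G$ with at most three vertices.

If $G$ has one vertex, the only possible contribution occurs for two tadpoles $e,f$. It equals $\xi_e\xi_f+\xi_f\xi_e=0$.

If $G$ has two vertices, only $\Theta_r$ and $\Theta_r$ with one tadpole attached can contribute. On the second graph the two terms of $\wt\Phi\cdot\wt\Phi$ are the products of two odd elements in opposite orders, so they cancel. On $\Theta_1$ we have $\p\wt\Phi=0$ because $\p u=0$. On $\Theta_r$ with $r\geq2$ we have
\[
(\wt\Phi\cdot\wt\Phi)(\Theta_r)=(b-a)\ot\sum_e\xi_e\,\big([a\to b]-[b\to a]\big)_{E\setminus e}=-\p\wt\Phi(\Theta_r).
\]

If $G$ has three vertices, only $\wt\Phi\cdot\wt\Phi$ contributes. In each non-zero term all edges are solid, and $S$ consists of all edges between two adjacent vertices. Fix an acyclic orientation of $G$. Number the vertices $a_1,a_2,a_3$ so that every edge increases the index, and put $\alpha=a_2-a_1$, $\beta=a_3-a_2$. We list the contributions of the pairs of vertices to the coefficient of this orientation.
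\begin{itemize}
\item If $a_2$ is adjacent to both other vertices, the pairs $12$, $23$, $13$ give $\beta\wedge\alpha$, $\alpha\wedge\beta$, $0$.
\item If $a_2$ is not adjacent to $a_3$, the pairs $12$, $13$ give $\beta\wedge\alpha$, $\alpha\wedge(\alpha+\beta)$.
\item If $a_2$ is not adjacent to $a_1$, the pairs $23$, $13$ give $\alpha\wedge\beta$, $\beta\wedge(\alpha+\beta)$.
\end{itemize}
In each case the sum is zero.
\end{proof}

\section{\bf Proof of the Main Theorem}

Fix $d$ and $k$, and put $F=F_{d,k}$ and $\wt F=D^{-1}\ot F\ot B\ot A$. For any commutative dg algebra $R$ the product $F\ot R$ is a coefficient system. By Propositions \ref{prop:star} and \ref{prop:Phi}, the power series $x\mapsto x\star\wt\Phi$ sends MC elements of $\fg(F\ot R)$ to MC elements of $\fg(\wt F\ot R)$. Take for $R$ the Chevalley--Eilenberg algebra generated by the continuous dual of $\fg(F)[1]$, and for $x$ the universal MC element. The MC equation for $x\star\wt\Phi$ then says that the Taylor coefficients of this series form an $L_\infty$ morphism
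\begin{equation}\label{untwisted}
\fg(F)\lon\big(\fg(\wt F),\p\big).
\end{equation}
Its coefficients are rational. It preserves the loop order, because the loop orders of the minors $G_i$ add up to that of $G$.

\sip

In particular $\ga\star\wt\Phi$ is supported on trees, hence on $\Theta_1$ by Proposition \ref{prop:star}(b). Its value there is the left-hand side of (\ref{norm}), so we denote it again by $\ga$. Let
\[
\fh=\big(\fg^2(\wt F),\ \p+\delta\big),\qquad\delta=[\ga,\ ].
\]
As usual, the terms of $\delta$ which create a univalent vertex cancel, and $\delta$ splits vertices as in \S 2.2. Thus $\fh$ is the version of $\sO_{k+1}\GC^2_{d+1}$ in which the last orientation may have dotted edges.

Twist (\ref{untwisted}) by $\ga$. By Proposition \ref{prop:star}(b) the result restricts to an $L_\infty$ morphism $\wt U$ in the diagram
\[
\sO_k\GC_d^2\ \stackrel{\wt U}{\lon}\ \fh\ \stackrel{\pi}{\lon}\ \sO_{k+1}\GC^2_{d+1},\qquad \wt U(x)=(\ga+x)\star\wt\Phi-\ga .
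\]
Here $\pi$ is a morphism of dg Lie algebras, and $U=\pi\circ\wt U$ is given by (\ref{main}). Part (i) of the Main Theorem therefore follows from the next two Propositions.

\sip

A generator of $\fh$ of loop order $g$ with $j$ dotted edges has degree $\#V-1-dg+j$. So all three complexes are finite-dimensional in each fixed degree and loop order, and the spectral sequences below converge.

\subsection{Proposition}\label{prop:U} {\em The map $\wt U_1$ is a quasi-isomorphism.}

\begin{proof}
Filter both complexes by the number of edges. The associated graded differentials are $0$ and $\p$, and the associated graded map consists of the terms of (\ref{star}) in which $\sigma$ has one block. In these terms $\tau=(e_1,\ldots,e_r)$ is a total order of $E(G)$, and the volume in (\ref{weight}) is $1/r!$. After moving the factor $F$ to the front, the map is $x(G)\mapsto x(G)\ot\omega(G)$, where
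\[
\omega(G)=\frac{(-1)^r}{r!}\sum_{\tau=(e_1,\ldots,e_r)}e_r\wedge\cdots\wedge e_1\ot\wt\Phi_\tau\ \in\ (D^{-1}\ot B\ot A)(G).
\]

Every minor determined by $\tau$ has one edge, and those edges whose minor is not a tadpole form a spanning tree $\st$. Hence $\wt\Phi_\tau$ is a generator of $B(G)$ tensored with $\zeta_\st$. By Lemma \ref{lem:A}, each summand of $\omega(G)$ is a cocycle which spans the cohomology.

Let $\tau$ and $\tau'$ differ by a transposition of two neighbours, and let $\rho$ be obtained by merging these two into one block. Then $\wt\Phi_\tau+\wt\Phi_{\tau'}=\pm\p\wt\Phi_\rho$ by (\ref{dx}), while the wedge factor changes sign. So all summands of $\omega(G)$ have the same cohomology class, and $[\omega(G)]\neq0$. Thus, for every connected $G$,
\begin{equation}\label{iso}
F(G)\lon H^\bullet(\wt F(G)),\qquad f\longmapsto[f\ot\omega(G)],
\end{equation}
is an isomorphism. It is $\mathrm{Aut}(G)$-equivariant, and taking invariants is exact.
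\end{proof}

\subsection{Proposition} {\em The map $\pi:\fh\to\sO_{k+1}\GC^2_{d+1}$ is a quasi-isomorphism.}

\begin{proof}
We adapt the standard treatment of bivalent vertices \cite{Wi1}. The map $\pi$ is onto, and its kernel is spanned by the decorated graphs with at least one dotted edge. Filter the kernel by the number $j\geq1$ of dotted edges. The associated graded differential is $\delta$.

Consider the analogous complex of graphs in which one half-edge $h$ of a dotted edge is marked. Summing over all markings and then forgetting the marking is multiplication by $2j$, and both operations commute with $\delta$. So it suffices to contract the marked complex.

\sip

Let $\Ga$ be a marked graph and let $a$ be the vertex containing $h$. Call $\Ga$ \emph{reducible} if the following three conditions hold:
\begin{itemize}
\item $a$ is bivalent, and its other half-edge belongs to a solid edge $f$;
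\item in each of the first $k$ orientations, $a$ has one incoming and one outgoing edge;
\item in the last orientation, $f$ points to $a$.
\end{itemize}
In this case contracting $f$ creates no directed cycle. Indeed, in the first $k$ orientations it erases a passing vertex, and in the last one $f$ is the only solid edge at $a$. The graph $\Ga$ is one of the terms of $\delta(\Ga/f)$, obtained by separating $h$ from the other half-edges at its vertex. Put $s\Ga=\pm\Ga/f$, with the sign of that term. For $\Ga$ not reducible put $s\Ga=0$.

\sip

We compute $s\delta\Ga$ by sorting the terms of $\delta\Ga$ into three kinds.
\begin{itemize}
\item The splitting of $a$ which separates $h$ from all other half-edges has $2^{k+1}$ terms, one for each choice of directions on the new edge. Exactly one of them is reducible, and $s$ sends it to $\Ga$.
\item Any other splitting of $a$ leaves $h$ at a vertex of valence $\geq3$, so it is killed by $s$.
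\item A splitting of another vertex does not affect reducibility. If $\Ga$ is reducible, these splittings correspond bijectively to all the splittings of $\Ga/f$. They contribute $-\delta s\Ga$, because $\delta$ adds a factor of degree one and $s$ removes a different one. If $\Ga$ is not reducible, they contribute $0=-\delta s\Ga$.
\end{itemize}
Hence $s\delta+\delta s=\mathrm{Id}$.
\end{proof}

\subsection{The spanning tree map}\label{sec:Z}
We turn to part (ii), so let $k=0$ and consider loop orders $g\geq2$. A connected graph without univalent vertices is then a subdivision of a unique graph $G$ with all valences $\geq3$, its \emph{core}. We record the subdivided edges by words, as in the skeleton complexes of \cite{Z1,Z2}.

\sip

Fix directions on the edges of $G$. Let $W$ be spanned by the non-empty words in the letters $\ra,\la,\xi$. A word of length $r$ with $j$ letters $\xi$ has degree $r-1+j$. Up to tensoring with the line $(D^{-1}\ot F\ot B)(G)$, the values of $X\in\fh$ on all subdivisions of $G$ form an element $X_G$ of the subspace
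\[
W(G)\subset\bigotimes_{e\in E(G)}W
\]
spanned by the decorations without directed cycles. The differential of $\fh$ is a sum $d_W+\delta'$. The operator $\delta'$ splits a vertex into two vertices of valence $\geq3$, and so changes the core. The operator $d_W$ acts on each word, with Koszul signs, by replacing a solid letter with $\xi$ or by inserting $u$ at any position. With suitable signs of the basis words,
\begin{equation}\label{dW}
d_W(\ra)=d_W(\la)=\xi+(\ra\la)-(\la\ra).
\end{equation}

Define $q,q':W\to I$ as follows. Both maps fix the words $\ra$ and $\la$. Their only other non-zero values are
\[
q(\xi)=\xi,\qquad q'(\ra\la)=\tfrac12\xi,\qquad q'(\la\ra)=-\tfrac12\xi .
\]
By (\ref{dW}) they are chain maps. Reversing the chosen direction of an edge commutes with $d_W$, so it multiplies the three words on the right of (\ref{dW}) by the same sign. Hence the induced chain maps $q,q':W(G)\to A(G)$ do not depend on the chosen directions.

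\sip

For $v\in V(G)$ define $\varphi_v:A(G)\to H^\bullet(A(G))$ on a decoration $o$ as follows. Suppose the solid edges of $o$ form a spanning tree directed away from $v$. Then replace each solid edge by that edge minus its reverse, and take the class of the resulting cocycle. Otherwise put $\varphi_v(o)=0$. Set
\[
\varphi=\sum_{v\in V(G)}\frac{\mathrm{val}(v)-2}{2g-2}\,\varphi_v .
\]
The coefficients in this sum add up to $1$. Since $q'$ kills all words containing $\xi$, the formula
\[
Z(\pi X)(G)=\varphi\,q'(X_G)\ \in\ H^\bullet(\wt F(G))\stackrel{(\ref{iso})}{\simeq}F(G)
\]
defines a map $Z:\OGC^3_{d+1}\to\GC_d$ of degree zero. This is the transpose of \v Zivkovi\'c's map \cite{Z1,Z2}, up to conventions on signs and tadpoles and a factor depending on $g$. We verify the properties that we need in our own conventions.

\subsubsection{\bf Lemma}\label{lem:Z} {\em {\rm (a)} The maps $q,q':W(G)\to A(G)$ are chain homotopic.

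{\rm (b)} The map $\varphi$ sends every cocycle to its cohomology class.

{\rm (c)} The map $Z$ is a chain map.}

\begin{proof}
(a) The degree $1$ part $W^1$ has the basis $\xi$, $uu$, $u\ra$, $\ra u$, $\ra\ra$. The terms containing $\xi$ in the differentials of the last three elements are $\pm u\xi$, $\pm\xi u$ and $\pm\xi\ra\pm\ra\xi$. They are linearly independent, and $d_W(uu)=\pm uuu$. So a cocycle in $W^1$ is determined by its coefficient of $\xi$, and it is a multiple of (\ref{dW}).

The map $q-q'$ is supported on $W^1$ and vanishes on (\ref{dW}). Hence $q-q'=\kappa\,d_W$ for some $\kappa:W^2\to\K\xi$. As $\p\kappa=0$, this is a homotopy. The maps $q$, $q'$ and $\kappa$ produce a solid edge only from that same solid edge. So the usual homotopy $\sum q\ot\cdots\ot q\ot\kappa\ot q'\ot\cdots\ot q'$ takes $W(G)$ to $A(G)$.

\sip

(b) Exactly one term of $\zeta_\st$ is directed away from $v$, so $\varphi_v(\zeta_\st)=[\zeta_\st]$. By Lemma \ref{lem:A} it remains to show that $\varphi_v(\p o)=0$ for every decoration $o$.

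We may assume that the solid part of $o$ is a spanning tree directed away from $v$ with one edge added. By acyclicity the added edge does not end at $v$. So one vertex $a\neq v$ has two incoming edges $e$ and $f$. The other solid edges form two trees with roots $v$ and $a$, and by acyclicity both $e$ and $f$ start in the first tree. Let $\theta$ be the product of the factors $u$ over these two trees and of the factors $\xi$ of $o$. Writing a bar for a reversed edge, we get
\[
\varphi_v(\p o)=\big[(\xi_eu_f+u_e\xi_f)\,\theta\big]=\big[\p\big((ef-\bar e\bar f)\,\theta\big)\big].
\]
The only solid cycle runs through $e$ and $f$ in opposite directions. Hence $(ef-\bar e\bar f)\theta$ lies in $A(G)$, and the class is zero.

\sip

(c) By (b), $\varphi q'$ kills the image of $d_W$. It remains to treat $\delta'$, which commutes with $q'$ because $q'(u)=u$. Let $e$ be an edge of $G$ which is not a tadpole, and let $\bar v$ be the image of $v$ in $G/e$. A spanning tree of $G/e$ directed away from $\bar v$ lifts uniquely to a spanning tree of $G$ which contains $e$ and is directed away from $v$. Hence
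\[
\varphi_v(o\cdot u_e)=\varphi_{\bar v}(o)\cdot[u_e].
\]
The numbers $\mathrm{val}(v)-2$ add up when $e$ is contracted, so $\varphi(o\cdot u_e)=\varphi(o)\cdot[u_e]$. Finally, (\ref{iso}) is induced by the $L_\infty$ morphism (\ref{untwisted}). It therefore gives an isomorphism of Lie algebras $\fg(F)\simeq H^\bullet(\fg(\wt F),\p)$ taking $\ga$ to $[\ga]$, and so it commutes with the splitting of vertices.
\end{proof}

\subsubsection{\bf Proposition} {\em One has $ZU_1\Ga=\Ga$ for all $\Ga\in\GC_d$.}

\begin{proof}
We may assume that $\Ga$ is supported on graphs of loop order $g$ with $r$ edges. Then so is $ZU_1\Ga$, for degree reasons. Fix a core $G$ with $r$ edges and put $X=\wt U_1\Ga$.

If a minor of a subdivision of a core has all valences $\geq3$, then it contains at most one edge from each subdivided edge. By (\ref{star}), it follows that $X$ vanishes on subdivisions of cores with fewer than $r$ edges. For the same reason $\wt U_1\delta\Ga$ vanishes on subdivisions of $G$. The equation $(d_W+\delta')X=\wt U_1\delta\Ga$ therefore gives $d_WX_G=0$. Also $q(X_G)=X(G)=\Ga(G)\ot\omega(G)$, since $\Ga$ vanishes on graphs with fewer than $r$ edges. By Lemma \ref{lem:Z},
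\[
\varphi\,q'(X_G)=[q'(X_G)]=[q(X_G)]=[\Ga(G)\ot\omega(G)],
\]
which corresponds to $\Ga(G)$ under (\ref{iso}).
\end{proof}

This proves part (ii), and with it the Main Theorem.

\sip

It follows that $Z$ extends to an $L_\infty$ quasi-isomorphism. Indeed, $U$ restricts to an $L_\infty$ quasi-isomorphism $\GC_d\to\OGC^3_{d+1}$. The linear part of any quasi-inverse induces the same map in cohomology as $Z$, so it is chain homotopic to $Z$. The gauge transformation generated by this homotopy changes the linear part to $Z$.

\subsection{Two examples}\label{sec:ex}

\subsubsection{\bf Shoikhet's class}
Sending every orientation to $2^{-\#E}$ is a morphism of coefficient systems $\Ori\to\K$. It takes $\Phi\in\fg(F_{1,1})$ to the Moyal MC element $M\in\fg(F_{1,0})$ of \cite{KWZ}, which is supported on the graphs $\Theta_{2j+1}$. Hence
\[
M\star\Phi-\ga\ \in\ \OGC_2^2
\]
is an MC element with rational coefficients. Its lowest term is a non-zero multiple of $U_1(\Theta_3)$. By the Main Theorem this cocycle spans the two-loop part of $H^1(\OGC_2^2)$, so it represents a non-zero multiple of Shoikhet's class \cite{Sh,Wi2}. That Shoikhet's construction can be carried out rationally is known from \cite{Wi2}. Here (\ref{star}) supplies such an MC element in closed form.

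\subsubsection{\bf The tadpole}
Let $d$ be even. The tadpole is then a non-trivial cocycle $\lambda\in\GC_d^2$ of odd degree $1-d$, and $[\lambda,\lambda]=0$. Any quasi-isomorphism of complexes $\GC_d^2\to\OGC^2_{d+1}$ which preserves the loop order sends $\lambda$ to a non-zero function $y$. For degree reasons $y$ is supported on $\Theta_2$. On the triangle with one doubled edge, the sum defining $[y,y]=2\,y\cdot y$ has exactly one non-zero term. So no such quasi-isomorphism preserves the bracket strictly, and higher components $U_n$ cannot be avoided.

\end{document}
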